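# Sharp thresholds in the Bompiani–Trépreau characterization of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trépreau proved that a $q$-regular germ with a rational normal curve of degree $q$ in each tangent direction is a Veronese variety. We weaken $q$-regularity in two ways, each optimal in every dimension $n\ge3$. To obtain a birational projection of a Veronese variety, it suffices that the germ be $p$-regular for some $p>2q/3$. It also suffices that its span have dimension at least an explicit number $h(n,q)$, asymptotically three quarters of the maximum. The second result determines the constant $M_{n,q}$ in a question of Trépreau.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^N$ be a germ at $x$ of a complex submanifold of dimension $n\ge2$, with linear span $\langle X\rangle$. The germ is *$p$-regular* if linear forms generate all $p$-jets at $x$. Equivalently, its osculating space of order $p$ has dimension $\binom{n+p}{n}-1$.

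### Previous results

Trépreau [T] proved the following. If $X$ is $q$-regular, and every direction at $x$ is tangent to a rational normal curve of degree $q$ locally contained in $X$, then $X$ is a germ of the Veronese variety $v_q(\mathbb P^n)$. He observed that a Zariski dense set of directions suffices.

This strengthens a theorem of Bompiani, for which see also [PT, PR]. If two general points of an $n$-dimensional variety are joined by a rational normal curve of degree $q$ on it, then its span has dimension at most $\binom{n+q}{n}-1$, with equality only for $v_q(\mathbb P^n)$. A related extremal characterization of lines in $\mathbb P^n$ is [I, Theorem 2.8]. Trépreau asked what happens below the maximum [T, §1.2]:

> What is the least $M_{n,q}$ such that every such variety whose span has dimension at least $M_{n,q}$ is a projection of a Veronese variety of order $q$?

For smooth varieties and $q=2$ there is a structure theorem of Ionescu and Russo [IR, Theorem 2.2]. They also proved that a variety is rational if it has a covering family of rational cycles through a smooth point, all smooth at that point, whose general member is determined by its tangent direction ([IR, Theorem 1.3], refined in [F]). For the anticanonical polarization, Liu and Zhuang [LZ] showed that a $\mathbb Q$-Fano variety with Seshadri constant greater than $n$ at a smooth point is $\mathbb P^n$. I know of no earlier answer to Trépreau's question, and of no version of his theorem without $q$-regularity.

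### New results

We use the following hypothesis, in which the curves may be singular.

**$(R_q)$** There is a collection of branches at $x$ of irreducible rational curves of degree at most $q$, all contained in $X$, but not all contained in one hypersurface germ of $X$.

Looking at the leading term of an equation shows that $(R_q)$ holds if the tangent directions of such branches are Zariski dense in $\mathbb PT_xX$.

Call $X$ a *Veronese projection of order $q$* if there are forms of degree $q$ on $\mathbb P^n$, not all zero at a point $o$, defining a map that is birational onto its image and sends the germ $(\mathbb P^n,o)$ isomorphically onto $X$.

For $n\ge3$ put
$$
h(n,q)=\sum_{\substack{i,j\ge0\\ i+2j\le q}}\binom{i+n-3}{n-3}(q-i-j+1).
$$
This is increasing in $q$, and
$$
\sum_{q\ge0}h(n,q)\tau^q=\frac{1-\tau^3}{(1-\tau)^n(1-\tau^2)^2}.\tag{1}
$$
Thus $h(n,2)=\binom{n+1}{2}+2$, and $h(n,q)\sim\frac34\binom{n+q}{n}$ as $q\to\infty$.

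**Theorem A.** *Let $n\ge3$. If $X$ satisfies $(R_q)$ and $\dim\langle X\rangle\ge h(n,q)$, then $X$ is a Veronese projection of order $q$.*

**Theorem B.** *Let $n\ge2$. If $X$ satisfies $(R_q)$ and is $p$-regular for some $p>2q/3$, then $X$ is a Veronese projection of order $q$.*

A $q$-regular Veronese projection of order $q$ uses all forms of degree $q$. So the case $p=q$ of Theorem B contains Trépreau's theorem. Under $(R_q)$, both bounds are optimal.

**Theorem C.** *For all $n\ge3$ and $q\ge2$ there are projective varieties $X_1,X_2$ of dimension $n$ with the following properties.*

1. *On each, two general points are joined by a rational normal curve of degree $q$, and a general direction at a general point is tangent to such a curve.*
2. *Neither is dominated by a rational map from $\mathbb P^n$ given by forms of degree $q$.*
3. *We have $\dim\langle X_1\rangle=h(n,q)-1$, and $X_2$ is $\lfloor 2q/3\rfloor$-regular at a general point.*

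**Corollary D.** *$M_{n,q}=h(n,q)$ for all $n\ge3$ and $q\ge2$. For $n=2$ no condition on the span is needed.*

Theorems A and B follow from two intrinsic statements. Let $M$ be a smooth projective variety of dimension $n$.

A curve $C\subset M$ is *linear* if some Zariski neighbourhood of $C$ is isomorphic to an open subset of $\mathbb P^n$, with $C$ corresponding to a line. A *covering family through $x$* is an irreducible family of maps $f:\mathbb P^1\to M$ with $f(0)=x$, birational onto their images, whose images cover a dense subset of $M$. The Seshadri constant $\varepsilon(L,x)$ of a nef line bundle $L$ is the infimum of $L\cdot\Gamma/\operatorname{mult}_x\Gamma$ over irreducible curves $\Gamma\ni x$.

**Theorem A′.** *Let $n\ge3$, let $C\subset M$ be a smooth rational curve with ample normal bundle, and let $L$ be a line bundle with $L\cdot C=d\ge1$. If $h^0(M,L)>h(n,d)$, then $C$ is linear.*

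In particular, $\operatorname{vol}(L)>\frac34(L\cdot C)^n$ forces $C$ to be linear and $M$ to be rational.

**Theorem B′.** *Let $n\ge2$ and let $L$ be nef. If a covering family through $x$ has $L$-degree $d<\frac32\varepsilon(L,x)$, then its general member is linear.*

### Standard facts used

A nonconstant map $f:\mathbb P^1\to M$ is *free* if $f^*T_M$ is globally generated, and *very free* if $f^*T_M$ is ample.

* [K, §II.3] The general member of a dominant family of such maps is free. It is very free if, in addition, all members pass through a fixed point, or if the family joins two general points. The evaluation map of the universal family of free curves is smooth. If $n\ge3$, a general deformation of a very free map is an embedding.
* [FP] The space $\overline{\mathcal M}_{0,k}(M,\beta)$ of stable maps is projective. Near a map $f$ without automorphisms and with $H^1(f^*T_M)=0$, it is smooth of dimension $-K_M\cdot\beta+n-3+k$ and carries a universal family.
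* [HM] Every formal-rational function on the completion of $\mathbb P^n$ along a line is a rational function on $\mathbb P^n$.

## 2. Reduction to the intrinsic statements

We will repeatedly use the following remark.

$(*)$ If a Zariski open set $\Omega\subset\mathbb P^n$ contains a line $\ell$, its complement has codimension at least two. Hence a line bundle on $\Omega$ of degree $d$ on $\ell$ is $\mathcal O(d)|_\Omega$, and its sections are forms of degree $d$.

**Lemma 1.** *Suppose $X$ satisfies $(R_q)$. Then its Zariski closure $\overline X$ has dimension $n$. There are a resolution $\nu:M\to\overline X$ and a point of $M$, again denoted $x$, such that $\nu$ maps $(M,x)$ isomorphically onto $X$. Moreover $M$ has a covering family through $x$ of degree $d\le q$ with respect to $L=\nu^*\mathcal O(1)$.*

*Proof.* Suppose a form of degree $m$ vanishes on $X$ to order greater than $mq$ at $x$. By Bézout's theorem it vanishes on all the curves in $(R_q)$, hence on $X$. So the Hilbert function of the irreducible variety $\overline X$ is at most $\binom{mq+n}{n}$, and $\dim\overline X=n$.

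Thus $X$ is a smooth analytic branch of $\overline X$, and it corresponds to a smooth point of the normalization. Resolve the singularities away from that point to obtain $M$.

Since $L$ is big, $L\sim_{\mathbb Q}A+B$ with $A$ ample and $B$ effective. Discard the curves contained in $\nu(\operatorname{Supp}B)$ or in the locus over which $\nu$ is not an isomorphism. By $(R_q)$, the remaining curves have Zariski dense union. Their strict transforms pass through $x$ and have $A$-degree at most $q$. They therefore lie in finitely many components of $\operatorname{Hom}(\mathbb P^1,M;0\mapsto x)$. One of these components has dominant evaluation map, and it gives the required family. ∎

**Lemma 2.** *In Lemma 1, suppose the curves of the family are numerically equivalent to a linear curve $C$. Then $X$ is a Veronese projection of order $q$.*

*Proof.* Let $\psi:M\dashrightarrow\mathbb P^n$ be the birational map that is an isomorphism near $C$ and sends $C$ to a line $\ell$. Let $\Lambda\subset|H|$ be the linear system without fixed part that defines it. Then $H\cdot C=1$ and $K_M\cdot C=-(n+1)$.

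A general member $f$ of the family meets the open set on which $\psi$ is an isomorphism. So $f^*\Lambda$ has degree one and defines a nonconstant map. It therefore has no base point, and $\psi$ is regular at $x$.

The Jacobian divisor of $\psi$ is effective, of class $K_M+(n+1)H$. It does not contain $f(\mathbb P^1)$ and has degree zero on it, so it misses $x$. Thus $\psi$ is a local isomorphism at $x$.

By $(*)$, the map $\nu\circ\psi^{-1}$ is given by forms of degree $d$. They have no common zero on $\ell$, hence no common factor. Since the map is regular at $o=\psi(x)$, they do not all vanish at $o$. Multiply them by the $(q-d)$-th power of a linear form that is nonzero at $o$. ∎

**Theorem A′ implies Theorem A.** A general member of the family in Lemma 1 is very free. It deforms to a smooth rational curve $C$ with ample normal bundle. We have
$$h^0(M,L)\ge\dim\langle X\rangle+1>h(n,q)\ge h(n,d).$$
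So $C$ is linear, and Lemma 2 applies. ∎

**Theorem B′ implies Theorem B.** Let $\Gamma\subset M$ be an irreducible curve through $x$. By $p$-regularity, some section of $L$ has order exactly $p$ at $x$, with leading term nonzero on a tangent direction of $\Gamma$. Its divisor does not contain $\Gamma$, so $L\cdot\Gamma\ge p\operatorname{mult}_x\Gamma$. Hence $\varepsilon(L,x)\ge p>2d/3$. Apply Theorem B′ and Lemma 2. ∎

## 3. A linearization criterion

Let $n\ge2$, and let $C\subset M$ be a smooth rational curve with ideal sheaf $I$ and normal bundle $\mathcal O(1)^{n-1}$. Write
$$I/I^2=W\otimes\mathcal O_C(-1),\qquad\dim W=n-1.$$
Let $\widehat M$ be the completion of $M$ along $C$. For $0\ne w\in W$, a *formal hypersurface with conormal $w$* is a closed formal subscheme of $\widehat M$ defined locally by one element of $\widehat I$ whose class in $I/I^2$ generates $w\otimes\mathcal O(-1)$.

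**Proposition 3.** *Suppose there is a formal hypersurface $D_w$ with conormal $w$ for every $w\ne0$. Then there are a Zariski open set $\Omega\subset\mathbb P^n$ containing a line $\ell$, and an étale morphism $\phi:\Omega\to M$ mapping $\ell$ isomorphically onto $C$.*

*Proof.* **Step 1: surfaces containing $C$.** For $0\ne\lambda\in W^*$, choose a basis $w_1,\dots,w_{n-2}$ of $\ker\lambda$ and put $\mathfrak S_\lambda=\bigcap_iD_{w_i}$. For $n=2$ this means $\mathfrak S_\lambda=\widehat M$. It is a smooth formal surface in which $C$ has conormal bundle $\mathcal O(-1)$. Restriction to it induces the map
$$I^k/I^{k+1}=S^kW\otimes\mathcal O(-k)\longrightarrow\mathcal O(-k)$$
given by evaluation at $\lambda$.

We show that $\mathfrak S_\lambda$ is algebraic. Let $\Sigma\subset M$ be its Zariski closure, an integral variety. For $A$ very ample, the Hilbert function of $\Sigma$ is bounded by
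$$h^0(\mathfrak S_\lambda,A^m)\le\sum_{k\ge0}h^0\big(\mathbb P^1,\mathcal O(mA\cdot C-k)\big)=O(m^2).$$
So $\dim\Sigma\le2$.

The rings of $\mathfrak S_\lambda$ on affine open sets are regular domains containing the corresponding coordinate rings of $\Sigma$. Hence $\mathfrak S_\lambda\to\Sigma$ factors through the normalization $\Sigma'$. The induced map $C\to\Sigma'$ is an embedding, because its composite with $\Sigma'\to M$ is one. For the same reason, at each $c\in C$ the homomorphism
$$\widehat{\mathcal O}_{\Sigma',c}\longrightarrow\widehat{\mathcal O}_{\mathfrak S_\lambda,c}\cong\mathbb C[[t,y]]$$
is surjective. Its source is a domain of dimension at most two, since normal varieties are analytically irreducible. So it is an isomorphism.

After resolving $\Sigma'$ away from $C$, we find that $\mathfrak S_\lambda$ is the completion along $C$ of a smooth projective surface $S$ with $C^2=1$. This surface is rationally connected, so $H^1(\mathcal O_S)=0$. Thus every section of $\mathcal O_C(C)$ lifts to $S$. Also $H^0(\mathcal O_{jC})=\mathbb C$ for $j\ge1$, because the graded pieces of $\mathcal O_{jC}$ are $\mathcal O,\mathcal O(-1),\dots,\mathcal O(1-j)$. It follows that
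$$
H^0(S,\mathcal O_S(C))\longrightarrow H^0(\mathcal O_{kC}(C))\quad\text{is surjective for all }k\ge1.\tag{2}
$$

**Step 2: formal homogeneous coordinates.** Fix $w_0\ne0$ and let $H=\mathcal O_{\widehat M}(D_{w_0})$, so that $H|_C=\mathcal O(1)$. Let $k\ge1$. The obstruction to lifting $s\in H^0(H/I^kH)$ to $H^0(H/I^{k+1}H)$ is an element
$$\delta(s)\in S^kW\otimes H^1(\mathbb P^1,\mathcal O(1-k)).$$

If $\lambda(w_0)\ne0$, then $D_{w_0}$ cuts out exactly $C$ on $\mathfrak S_\lambda$, so $H|_{\mathfrak S_\lambda}=\mathcal O(C)$. By (2) and naturality of connecting homomorphisms, $\delta(s)$ vanishes at $\lambda$. These $\lambda$ are dense in $W^*$, so $\delta(s)=0$.

Consequently bases of $H^0(C,\mathcal O(1))$ and of $W=H^0(IH/I^2H)$ lift to $n+1$ sections of $H$. They define a morphism $\widehat M\to\mathbb P^n$ that maps $C$ isomorphically onto a line $\ell$ and is an isomorphism on conormal bundles. It therefore identifies $\widehat M$ with the completion of $\mathbb P^n$ along $\ell$.

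**Step 3: algebraization.** By [HM], this identification gives an inclusion $\mathbb C(M)\subset\mathbb C(\mathbb P^n)$, that is, a rational map $\phi:\mathbb P^n\dashrightarrow M$. For $a\in\ell$, faithful flatness gives $\mathbb C(\mathbb P^n)\cap\widehat{\mathcal O}_{\mathbb P^n,a}=\mathcal O_{\mathbb P^n,a}$. So $\phi$ is regular along $\ell$. It induces isomorphisms of complete local rings there, so it is étale near $\ell$. ∎

## 4. Proof of Theorem A′

We filter sections by a weighted order of vanishing along $C$. Weighted filtrations along rational curves are also used for volume estimates in [LM]. Here the weight is the order of the first obstruction to extending a hypersurface.

We will use the auxiliary number
$$
b(n,d)=\sum_{i+2j\le d}\binom{i+n-3}{n-3}(d-i-2j+1)=\sum_{2j\le d}\binom{d-2j+n-1}{n-1},
$$
where $i,j\ge0$. Clearly $b(n,d)\le h(n,d)$.

**Step 1: the normal bundle is $\mathcal O(1)^{n-1}$.** Write it as $\bigoplus_{r=1}^{n-1}\mathcal O(a_r)$ with all $a_r\ge1$. Filtering by powers of $I$ gives
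$$h^0(M,L)\le\sum_{\gamma\in\mathbb N^{n-1}}h^0\Big(\mathbb P^1,\mathcal O\big(d-\textstyle\sum_r a_r\gamma_r\big)\Big).$$
If some $a_r\ge2$, the right side is at most $b(n,d)$, a contradiction. We may therefore use the notation of §3.

**Step 2: every $w\ne0$ is the conormal of a formal hypersurface.** Put $\overline W=W/\mathbb Cw$. For $k\ge2$, call an ideal sheaf $J$ with $I^k\subset J\subset I$ a *$k$-approximation* if locally $J=(z)+I^k$, where the class of $z$ generates $w\otimes\mathcal O(-1)$. The preimage of $w\otimes\mathcal O(-1)$ in $I$ is a $2$-approximation. It suffices to find, for each $k$-approximation $J$, a $(k+1)$-approximation $J'$ with $J'+I^k=J$. The limit of these ideals then defines $D_w$.

Locally write $I=(y_1,\dots,y_{n-2},z)$. The $\mathcal O_C$-module $\mathcal E=J/IJ$ is locally free, with basis consisting of $z$ and the monomials of degree $k$ in $y$. There is an exact sequence
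$$
0\to S^k\overline W\otimes\mathcal O(-k)\to\mathcal E\to\mathcal O(-1)\to0.\tag{3}
$$

Suppose (3) splits. Let $J'\subset J$ be the preimage of the resulting subbundle $\mathcal O(-1)$, and let $z'\in J$ lift a local generator of that subbundle. Then $J=(z')+I^k$. Hence $J'=(z')+IJ=(z')+I^{k+1}$, as required.

Now suppose that the class $\eta\in S^k\overline W\otimes H^1(\mathcal O(1-k))$ of (3) is nonzero. We show that $h^0(M,L)\le h(n,d)$, contrary to the hypothesis. Set
$$F^m=\sum_{i+kj\ge m}I^iJ^j,\qquad G^m=F^m/F^{m+1}.$$
Locally this is the monomial filtration in which the $y_r$ have weight $1$ and $z$ has weight $k$. So $G=\bigoplus_m G^m$ is locally the weighted polynomial algebra $\mathcal O_C[y,z]$, with $G^1=\overline W\otimes\mathcal O(-1)$ and $G^k=\mathcal E$. A nonzero section of $L$ has finite weighted order along $C$, so
$$
h^0(M,L)\le\sum_{m\ge0}h^0(C,G^m(d)).\tag{4}
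$$

A change of local generators changes $y$ linearly in $G$, and replaces $z$ by a unit multiple of $z$ plus a form of degree $k$ in $y$. Thus, for $0\le j\le m/k$, the elements of degree at most $j$ in $z$ form a subbundle $G^m_j\subset G^m$. With $i=m-kj$ and $G^m_{-1}=0$, we have
$$
G^m_j/G^m_{j-1}\cong S^i\overline W\otimes\mathcal O(-i-j).\tag{5}
$$

*Claim: if $i+2j>d$, then $H^0(G^m_j(d))=0$.*

For $0\ne\lambda\in\overline W^{\,*}$, let $G_\lambda$ be the quotient of $G$ by the ideal generated by $\ker\lambda\otimes\mathcal O(-1)\subset G^1$. Locally it is a polynomial algebra in $z$ and a single variable $y$. Its part of weight $k$ is an extension
$$0\to\mathcal O(-k)\to\mathcal E_\lambda\to\mathcal O(-1)\to0$$
with class $\eta(\lambda)$. For general $\lambda$ this class is nonzero, so $H^0(\mathcal E_\lambda(1))=0$. Both summands of $\mathcal E_\lambda$ then have degree at most $-2$.

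The image of $G^m_j$ in $G_\lambda$ has local basis $y^i(y^k)^{j-r}z^r$, for $0\le r\le j$. Multiplication therefore identifies it with $\mathcal O(-i)\otimes S^j\mathcal E_\lambda$. For general $\lambda$, all summands of this bundle have degree at most $-i-2j<-d$. So a section of $G^m_j(d)$ maps to zero in $G_\lambda(d)$ for general $\lambda$. Locally the section is a polynomial in $y_1,\dots,y_{n-2},z$, so it is zero. This proves the claim.

By the claim, only the quotients (5) with $i+2j\le d$ can contribute to (4). Hence
$$h^0(M,L)\le\sum_{i+2j\le d}\dim S^i\overline W\cdot(d-i-j+1)=h(n,d).$$
This contradiction shows that (3) always splits.

**Step 3: injectivity.** Proposition 3 now gives an étale map $\phi:\Omega\to M$. By $(*)$, $V=\phi^*H^0(M,L)$ is a space of forms of degree $d$, of dimension $h^0(M,L)$.

Suppose $\phi(a)=\phi(a')$ with $a\ne a'$. Choose a hyperplane $\Pi$ containing $a$ but not $a'$. Let $D$ be the closure of $\phi(\Pi\cap\Omega)$, a prime divisor. Let $\Pi'$ be the closure of a component of $\phi^{-1}(D)$ through $a'$. It is an irreducible hypersurface different from $\Pi$. Since $\phi$ is étale, every section $s$ of $L$ satisfies
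$$\operatorname{ord}_\Pi\phi^*s=\operatorname{ord}_Ds=\operatorname{ord}_{\Pi'}\phi^*s.$$

Thus a form in $V$ that vanishes to order $j$ along $\Pi$ is divisible by the $j$-th powers of the equations of both $\Pi$ and $\Pi'$. Filter $V$ by the order along $\Pi$. The $j$-th graded piece embeds in the space of forms on $\Pi$ of degree $d-j(1+\deg\Pi')\le d-2j$. Hence $\dim V\le b(n,d)$, a contradiction.

So $\phi$ is injective and étale. It is an open immersion, and $C$ is linear. ∎

## 5. Proof of Theorem B′

Write $\varepsilon=\varepsilon(L,x)$. Let $Y$ be the blow-up of $M$ at $x$, with exceptional divisor $E=\mathbb PT_xM$. We also write $L$ for its pullback to $Y$.

**Lemma 4.** *Let $\beta$ be a curve class on $Y$. The inequality $L\cdot\beta\ge\varepsilon\,(E\cdot\beta+1)$ holds in each of the following cases.*

*(a) Some effective cycle of class $\beta$ has a component contained in $E$.*

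*(b) There is a family of maps $\mathbb P^1\to Y$ of class $\beta$, parametrized by an irreducible curve, whose images are not all equal and all meet $E$ exactly in one fixed point $v$.*

*Proof.* (a) Write the cycle as $Z'+Z''$, where $Z''\ne0$ is the part contained in $E$. Then $L\cdot Z''=0$ and $E\cdot Z''\le-1$. Hence
$$L\cdot\beta=L\cdot Z'\ge\varepsilon\,E\cdot Z'\ge\varepsilon\,(E\cdot\beta+1).$$

(b) Complete the family by adding finitely many limit cycles. The union of all the cycles contains an irreducible surface through $v$. This surface meets the Cartier divisor $E$ in a set of dimension at least one. The original curves meet $E$ only at $v$, so some limit cycle has a component in $E$. Apply (a). ∎

**Step 1: rigidity.** Call an irreducible rational curve $\Gamma\subset Y$ *short* if $E\cdot\Gamma=1$ and $L\cdot\Gamma\le d$. A short curve is not contained in $E$, and it meets $E$ transversally in one point. Since $d<2\varepsilon$, Lemma 4(b) shows that it cannot move while keeping this point fixed.

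A free short curve has $-K_Y\cdot\Gamma=2$. Indeed, freeness gives $-K_Y\cdot\Gamma\ge2$. In the other direction, the deformations of its parametrization that fix the point on $E$ form a space of dimension at least $-K_Y\cdot\Gamma$. They are all reparametrizations, so this dimension is two.

Again because $d<2\varepsilon$, the curves of the given family have multiplicity one at $x$. Their strict transforms are short, and the general one is free.

**Step 2: at most one free short curve passes through any $v\in E$.** This uniqueness is a hypothesis in the criterion of [IR]. We prove it by smoothing two tangent curves to a curve with a cusp at $x$.

Suppose $C_1\ne C_2$ are free short curves through $v$, and let $\beta=[C_1]+[C_2]$. Form a stable map $f_0$ whose domain is a chain $P_1\cup P_0\cup P_2$ of three copies of $\mathbb P^1$. The middle component $P_0$ carries one marked point and is contracted to $v$. For $i=1,2$, the component $P_i$ is the normalization of $C_i$.

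This map has no automorphisms. Since $f_0^*T_Y$ is globally generated on every component of the chain, $H^1(f_0^*T_Y)=0$. As $-K_Y\cdot\beta=4$, the space $\overline{\mathcal M}_{0,1}(Y,\beta)$ is smooth of dimension $n+2$ at $f_0$.

The locus where the marked point maps to $v$ has codimension at most $n$. On this locus, compose the derivative at the marked point with $T_vY\to T_vY/T_vE$. The result is a section $\sigma$ of a line bundle, and it vanishes at $f_0$. So the zero set of $\sigma$ contains an irreducible curve $B$ through $f_0$.

Let $g$ be a general member of $B$. Its domain is obtained from the chain by smoothing none, one or both of the nodes.

* If no node is smoothed, the middle component is still contracted to $v$. The other two components are deformations of $C_1$ and $C_2$ through $v$. They are constant by Step 1, so $B$ is a point, which is absurd.
* If exactly one node is smoothed, the marked point lies on a component of class $[C_1]$ or $[C_2]$. That component meets $E$ transversally, contradicting $\sigma(g)=0$.

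So the domain of $g$ is $\mathbb P^1$. Since $E\cdot\beta=2>0$, its image is not contained in $E$. The divisor $g^*E$ has degree two and has multiplicity at least two at the marked point. Therefore $g(\mathbb P^1)\cap E=\{v\}$.

These images are irreducible and specialize to $C_1\cup C_2$, so they are not all equal. Lemma 4(b) gives $2d\ge L\cdot\beta\ge3\varepsilon$, contrary to the hypothesis.

**Step 3: the curves fibre an open subset of $Y$.** This step follows the proof of [IR, Theorem 1.3]. Let $\alpha$ be the class of our short curves. The free maps $\mathbb P^1\to Y$ form an open subset of $\overline{\mathcal M}_{0,0}(Y,\alpha)$. They are birational onto their images because $E\cdot\alpha=1$. Let $T$ be the component of this open set that contains the general member of our family. It is smooth of dimension $n-1$.

Let $\rho:U\to T$ be the universal family. The evaluation map $e:U\to Y$ is smooth and $\dim U=n$, so $e$ is étale. Let $\overline T$ and $\overline U$ be the closures in $\overline{\mathcal M}_{0,0}(Y,\alpha)$ and $\overline{\mathcal M}_{0,1}(Y,\alpha)$. By Lemma 4(a), the image of every member of $\overline T$ meets $E$ in a finite set. Consequently:

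$(**)$ For closed $Z\subset\overline T$, the union of the curves parametrized by $Z$ meets $E$ in a set of dimension at most $\dim Z$.

In particular, a general $v\in E$ lies on no member of $\overline T\setminus T$. By Step 2, the fibre of the proper map $\overline U\to Y$ over $v$ is a single point, at which the map is étale. So this map has degree one, and $e$ is an open immersion.

We now regard $U$ as an open subset of $Y$, and identify $T$ with the section $U\cap E$ of $\rho$.

**Step 4: hypersurfaces.** The construction here goes back to Bompiani (see [T, §4]); compare also [I, Theorem 2.5]. Fix $v\in T$, let $\widetilde C=\rho^{-1}(v)$, and let $C$ be its image in $M$. The curve $\widetilde C$ has trivial normal bundle and meets $E$ once, transversally. So $C$ is smooth, with normal bundle $\mathcal O(1)^{n-1}$.

For a hyperplane $\Pi\subset E$ through $v$, let $\widetilde D\subset Y$ be the closure of $\rho^{-1}(\Pi\cap T)$. The set $\widetilde D\setminus U$ is covered by curves parametrized by the boundary of $\Pi\cap T$ in $\overline T$. This boundary has dimension at most $n-3$, and is empty if $n=2$. By $(**)$, no component of the divisor $\widetilde D|_E$ lies outside $U$. Hence $\widetilde D|_E=\Pi$ as a divisor.

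The image $D\subset M$ of $\widetilde D$ is therefore smooth at $x$, with tangent hyperplane $\Pi$. It is also smooth at the other points of $C$, and
$$D\cdot C=(\widetilde D+E)\cdot\widetilde C=1.$$
Its equation thus defines a subbundle $\mathcal O(-1)\subset I/I^2=W\otimes\mathcal O(-1)$. This subbundle is $w\otimes\mathcal O(-1)$, where $w$ corresponds at $x$ to the equation of $\Pi$. Every $w\ne0$ arises in this way, up to a scalar. Proposition 3 gives an étale map $\phi:\Omega\to M$ taking a line $\ell$ isomorphically onto $C$.

**Step 5: injectivity.** Let $o\in\ell$ be the point over $x$. Consider the lines through $o$ that lie in $\Omega$ and avoid the other points of the finite set $\phi^{-1}(x)$. They form an irreducible family containing $\ell$, and their maps to $M$ lift to a family of maps to $Y$.

A general such line $\ell'$ therefore gives a member of $T$. It maps isomorphically onto the fibre of $\rho$ over the direction $d\phi_o(T_o\ell')$. Distinct lines give distinct directions, hence disjoint fibres. So $\phi$ is birational. Being étale, it is an open immersion, and $C$ is linear. ∎

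## 6. Sharpness

### The variety $X_1$

This example was suggested by the twistor spaces of self-dual plane waves. Consider the graded domain
$$R=\mathbb C[u,v,y_1,\dots,y_{n-2},z_1,z_2]\big/(uz_1+vz_2-y_1^3),$$
where $z_1,z_2$ have degree two and the other variables have degree one. Its Hilbert series is (1). The substitution
$$u=1,\qquad v=t,\qquad z_2=z,\qquad z_1=y_1^3-tz$$
identifies $R_q$ with a space $V_1$ of polynomials in $(t,y,z)\in\mathbb A^n$, of dimension $h(n,q)$. Since $q\ge2$, this space contains $1$ and the coordinates, so it embeds $\mathbb A^n$. Let $X_1$ be the closure of the image. Then $\dim\langle X_1\rangle=h(n,q)-1$.

For $a,b\in\mathbb C^{n-2}$ and $c,c'\in\mathbb C$, consider the curve
$$y=a+bt,\qquad z=c+c't+b_1^3t^2.$$
On it, both $z_1$ and $z_2$ have degree at most two in $t$. So $V_1$ restricts to exactly the polynomials of degree at most $q$ in $t$, and the curve is rational normal of degree $q$. These curves join any two points with different $t$-coordinates. They also realize every tangent direction with $dt\ne0$.

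Suppose a dominant map $\Phi:\mathbb P^n\dashrightarrow X_1$ is given by forms of degree $q$. Then there is a nonzero form $F$ of degree $q$ such that $F\,\Phi^*f$ is a polynomial for every $f\in V_1$. Write
$$\Phi^*(1:t:y_1:\dots:y_{n-2})=(A:B:Y_1:\dots:Y_{n-2}),$$
with forms of the same positive degree and no common factor.

Taking $f=t^q$ and $f=y_i^q$ shows that $A^q$ divides $F$. So $A,B,Y_i$ are linear, and we may assume $F=A^q$. These linear forms are independent because $\Phi$ is dominant.

Put $Z_k=A^2\Phi^*z_k$ for $k=1,2$. Both $A^{q-2}Z_k$ and $B^{q-2}Z_k$ are polynomials, so $Z_k$ is a polynomial. But then $AZ_1+BZ_2=Y_1^3$, which is impossible for independent linear forms $A,B,Y_1$.

### The variety $X_2$

Put $p=\lfloor2q/3\rfloor$. If $q=2$ or $q=4$, then $p=q/2$ and $V_1$ contains all polynomials of degree at most $p$. In these cases take $X_2=X_1$.

Otherwise put $r=q-p$, so that $1\le r<p\le2r$. We use a linear system on the blow-up of $\mathbb P^1\times\mathbb P^{n-1}$ along a quadric in a fibre, a variety of the kind studied in [CD].

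Let $S_k$ be the space of forms of degree $k$ in $y_1,\dots,y_n$. Let $g=\sum y_i^2$, which is irreducible because $n\ge3$. For $0\le j\le p$ put $e_j=\max(0,j-r)$, and note that $2e_j\le j$. On $\mathbb A^1\times\mathbb P^{n-1}$ consider
$$V_2=\bigoplus_{j=0}^p t^j\,g^{e_j}S_{p-2e_j}.$$
It contains $S_p\oplus tS_p$, so it defines an embedding. Let $X_2$ be the closure of the image.

The spaces $g^{e_j}S_{p-2e_j}$ decrease with $j$, so $V_2$ is invariant under translations of $t$. We may thus take a general point to be $(0,[a])$ with $g(a)\ne0$. Since $p-2e_j\ge p-j$, the coefficient space of $t^j$ generates all $(p-j)$-jets at $[a]$. Hence $X_2$ is $p$-regular at this point.

For $b\ne0$ with $g(b)=0$, consider the curve $t\mapsto(t,[a+tb])$. The polynomial $g(a+tb)$ has degree at most one. So the $j$-th summand of $V_2$ restricts to polynomials of degree at most
$$j+e_j+(p-2e_j)\le p+r=q.$$
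The summands with $j\le r$ already give all polynomials of degree at most $q$. The curve is therefore rational normal of degree $q$.

Every line through $[a]$ meets the quadric $g=0$, and $b$ can be rescaled. So these curves join $(0,[a])$ to a general point, and they realize a general tangent direction at $(0,[a])$.

Suppose a dominant map $\Phi:\mathbb P^n\dashrightarrow X_2$ is given by forms of degree $q$. Write $\Phi^*t=A/B$ with coprime forms of degree $d_1\ge1$. Write $\Phi^*[y]=[Y_1:\dots:Y_n]$ with forms of degree $d_2\ge1$ and no common factor. Then $\Phi$ is defined by the forms
$$A^jB^{p-j}g(Y)^{e_j}f(Y),\qquad 0\le j\le p,\quad f\in S_{p-2e_j}.$$
Their greatest common divisor $G$ divides $B^pY_i^p$ and $A^rB^{p-r}Y_i^p$ for all $i$. So it divides $B^{p-r}$, and
$$q\ge p(d_1+d_2)-\deg G\ge rd_1+pd_2\ge q.$$
It follows that $d_1=d_2=1$ and that $G=B^{p-r}$ up to a scalar.

Taking $j=r+1$ now shows that $B$ divides $g(Y)$. But the $Y_i$ are independent linear forms, so $g(Y)$ is irreducible. This contradiction completes the proof of Theorem C. ∎

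### Proof of Corollary D

Let $Z$ be an $n$-dimensional variety on which two general points are joined by a rational normal curve of degree $q$. Let $M$ be a resolution and $L$ the pullback of $\mathcal O(1)$. As in Lemma 1, the strict transforms of the curves through general points lie in finitely many families. One of these families joins two general points, so its general member is very free, of $L$-degree $q$.

Let $n\ge3$ and $\dim\langle Z\rangle\ge h(n,q)$. Deform this member to an embedded curve. That curve is linear by Theorem A′, so $(*)$ shows that $Z$ is a birational projection of $v_q(\mathbb P^n)$. Hence $M_{n,q}\le h(n,q)$. The variety $X_1$ gives the reverse inequality.

Let $n=2$. The strict transforms of rational normal curves are smooth, so the rational surface $M$ contains a smooth rational curve $C$ with $C^2\ge1$ and $L\cdot C=q$. Blow up $C^2-1$ points of $C$. The linear system of its strict transform defines a birational morphism to $\mathbb P^2$, which is an isomorphism near that curve and maps it to a line. By $(*)$, $Z$ is a birational projection of $v_q(\mathbb P^2)$. ∎
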